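\documentclass{llncs}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}

\title{How to Stab Convex Polyhedra with a Line in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
  A line transversal of a family of convex polyhedra in three-space is a
  line that meets every one of them.  For polyhedra of total size $n$,
  the set of all transversals can have complexity $\Omega(n^3)$.  Even
  for $n$ triangles, the fastest known algorithms for deciding whether
  this set is empty have taken near-cubic time since 1992.

  We present a Las Vegas algorithm that decides whether a transversal
  exists in expected time $O(n^{3-1/32+\eps})$, for any $\eps>0$, and
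  thus in time $O(n^{2.97})$.  Within the same bound it finds a
  transversal that minimizes any given continuous semialgebraic cost of
  constant complexity.  The algorithm is exact and needs no general
  position assumption.  A conditional quadratic lower bound is also
  given.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\paragraph*{Motivation.}
Suppose that a straight object is measured at many places, and that each
measurement confines a point of the object to a convex tolerance region.
Is there a line consistent with all the measurements, and if so, which
one fits best?  The same question arises in visibility computations,
where one asks for a line of sight through a collection of polygonal
windows.  In both cases we are looking for a \emph{line transversal}, or
\emph{stabbing line}, of a family of convex polyhedra in $\R^3$.

For polyhedra of total size $n$, the first algorithms, by Avis and
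Wenger~\cite{AW} and by McKenna and O'Rourke~\cite{MO}, took roughly
$n^4$ time.  Pellegrini and Shor~\cite{PS} reduced this to
$O(n^{3+\eps})$ by listing all extremal transversals.
Agarwal~\cite{Ag} proved that the set of transversals has complexity
$O(n^3\log n)$, and Pellegrini~\cite{Pe} constructed $n$ triangles for
which the complexity is $\Omega(n^3)$.  The cost of describing
\emph{all} transversals is therefore essentially cubic.  As far as we
know, it has remained open whether \emph{one} transversal can be found
in time $O(n^{3-c})$ for some $c>0$, even for triangles.

Faster algorithms are known for restricted inputs.  Amenta~\cite{Am}
stabs axis-parallel boxes in expected linear time.  The result closest to
ours in method is due to Teller and Hohmeyer~\cite{TH}.  They consider
convex polygons that must each be crossed from a prescribed side, and
obtain expected time $O(n^2)$ by intersecting a single convex polytope in
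$\R^5$ with the Pl\"ucker quadric.  When the sides are not prescribed,
there can be $\Theta(n^2)$ such polytopes to examine.

Kaplan, Rubin, and Sharir~\cite{KRS} took the number $k$ of polyhedra
into account.  They construct the boundary of the set of transversals in
expected time about $n^2k^{1+\eps}$.  This is faster than our algorithm
when $k$ is well below $n^{31/32}$, but it is again near-cubic for
triangles, tetrahedra, or other polyhedra of bounded size.

\paragraph*{Problem statement and results.}
A \emph{polyhedron} is the convex hull of a finite nonempty set in
$\R^3$, so polygons, segments, and points are allowed.  We are given a
family $\PP$ of polyhedra, with their face incidences, having $n$
vertices, edges, and facets in total.  They may intersect arbitrarily.
We are also given a \emph{cost} $\varphi$, which is a continuous
semialgebraic function of constant complexity on the space of lines.
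Here \emph{constant complexity} means definable by a bounded number of
polynomials of bounded degree.  For example, $\varphi$ may be zero, or it
may be the sum of squared distances from the line to a set of data
points, which depends only on their moments of order at most two.

We work in the real RAM, with the usual assumption that semialgebraic
problems of constant size are solved in constant time.  Throughout,
$\eps>0$ is an arbitrarily small constant on which the implied constants
may depend.

Our main result, Theorem~\ref{thm:main}, is an algorithm that finds a
minimum-cost transversal of $\PP$, or reports that there is no
transversal, in expected time $O(n^{3-1/32+\eps})$.

In Section~\ref{sec:reduction} we express stabbing by $O(n)$ linear
inequalities in $\R^5$, each of which is in force only for certain
directions of the line.  Section~\ref{sec:size} bounds the total size of
the resulting polytopes.  In Section~\ref{sec:decomposition} we divide
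the directions into about $(n/M)^2$ triangles, such that in each triangle
at most $M$ inequalities change status.  The other inequalities are
replaced by about $n^3/M$ simplices in all.  In
Section~\ref{sec:algorithm} we test each simplex against the $M$
remaining inequalities in polylogarithmic time.  The data structure for
this is expensive in terms of $M$, but all simplices of a triangle share
it, and so $M$ can be a small power of $n$.  Section~\ref{sec:lower}
gives evidence that the exponent cannot be reduced below two.

The idea of treating a large fixed part and a small changing part
separately, and joining them by range searching, appears in Chan's work
on semi-online optimization~\cite{Chan}.  The other tools are credited
where they are used.

\section{Reduction to conditional constraints}
\label{sec:reduction}

For $a,b\in\R^2$, let $\ell(a,b):=\{(a+tb,t) : t\in\R\}$.  Fix a triangle
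$\Delta_0\supset[-1,1]^2$.  After one of the three cyclic permutations of
the coordinates, any line has the form $\ell(a,b)$ with $b\in\Delta_0$.
We run the algorithm three times, and so consider only such lines.

As in \cite{CEGSS,PS,TH}, we use Pl\"ucker coordinates.  The line
$\ell(a,b)$ is represented by the point $(a,b,\det(b,a))$ of the quadric
\[
  Z:=\{(a,b,c)\in\R^5 : c=\det(b,a)\}.
\]
For any $X=(a,b,c)\in\R^5$ we write $b(X):=b$ and
$\varphi(X):=\varphi(\ell(a,b))$.  A \emph{simplex} will mean the convex
hull of at most six points of $\R^5$.  It may be flat, and it is always
described by $O(1)$ linear inequalities.  The lines with $b\in\Delta_0$
that meet a fixed member of $\PP$ form a bounded set, so we can compute a
simplex $\sigma_0$ containing the points of all transversals under
consideration.

A \emph{(conditional) constraint} is a pair $\gamma=(h_\gamma,W_\gamma)$,
where $h_\gamma$ is a closed halfspace of $\R^5$ and $W_\gamma$ is the
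intersection of at most two closed halfplanes of $\R^2$.  The lines
bounding these halfplanes are the \emph{switch lines} of $\gamma$.  Let
$\Delta$ be a convex polygon with nonempty interior.  We call $\gamma$
\emph{undecided} on $\Delta$ if one of its switch lines meets the
interior of $\Delta$, and \emph{active} on $\Delta$ if
$\Delta\subset W_\gamma$.  If it is neither, then $W_\gamma$ misses the
interior of $\Delta$.

The switch lines of a set $R$ of constraints cut a triangle $\Delta$ into
closed two-dimensional convex \emph{cells}.  For each cell $C$, put
\[
  \Pi_C:=\{X : b(X)\in C \text{ and } X\in h_\gamma
  \text{ for all $\gamma\in R$ active on $C$}\},
\]
and let $F(R,\Delta):=\sigma_0\cap\bigcup_C\Pi_C$.

\begin{lemma}
  \label{lem:reduction}
  In $O(n)$ time one can construct a set $S$ of $O(n)$ constraints such
  that $F(S,\Delta_0)\cap Z$ represents exactly the transversals
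  $\ell(a,b)$ of $\PP$ with $b\in\Delta_0$.
\end{lemma}

\begin{proof}
  For $p=(\bar p,p_3)\in\R^2\times\R$, let $\pi_b(p):=\bar p-p_3b$.  The
  line $\ell(a,b)$ meets a polyhedron $P$ if and only if $a\in\pi_b(P)$.
  We create constraints of two kinds for each $P\in\PP$.

  \emph{Edge constraints.}  Take each edge of $P$ in both directions.
  For the directed edge $pq$, with $d:=q-p$, the inequality is
  \[
    \det\bigl(\pi_b(d),\,a-\pi_b(p)\bigr)\ge0 .
  \]
  On $Z$ its left side equals
  $\det(\bar d,a-\bar p)+p_3\det(\bar d,b)+d_3\det(b,\bar p)-d_3c$.  This
  is a nonconstant affine function of $(a,b,c)$, and it defines the
  halfspace.  The region $W$ consists of all $b$ such that
  $\det(\pi_b(d),\pi_b(s-p))\ge0$ for every $s\in P$.  The last
  determinant equals the $3\times3$ determinant with rows $d$, $s-p$, and
  $(b,1)$, so it is affine in $b$.  It suffices to test one vertex $s$
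  off the edge in each of the at most two two-dimensional faces of $P$
  containing $pq$.  Thus $W$ has the required form, or is empty and is
  discarded.

  \emph{Box constraints.}  For each vertex $p$ of $P$ and each
  $u\in\{(\pm1,0),(0,\pm1)\}$, the inequality is
  $\langle u,a-\pi_b(p)\rangle\le0$.  The region $W$ consists of all $b$
  for which $p$ maximizes $\langle u,\pi_b(\cdot)\rangle$ over $P$.  This
  confines $\langle u,b\rangle$ to an interval, which we compute from the
  neighbors of $p$.

  Now let $C$ be a cell and let $b\in C$.  If $a\in\pi_b(P)$, then every
  constraint of $P$ active on $C$ holds, by the definition of the regions
  $W$.

  Conversely, suppose that all these constraints hold.  For each $u$,
  some box constraint is active on $C$.  Hence $a$ lies in the bounding
  box of $\pi_b(P)$, which settles the case where $\pi_b(P)$ is a point.
  Otherwise, choose generic interior points $b_1,b_2,\dots$ of $C$
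  converging to $b$.  The counterclockwise boundary of $\pi_{b_i}(P)$ is
  the projection of a closed chain of directed edges of $P$; if $P$ is a
  segment $pq$, the chain is $pq,qp$.  Passing to a subsequence, we may
  assume that the chain does not depend on $i$.  The constraints of its
  edges are active on $C$.

  By continuity, the image of the chain under $\pi_b$ has convex hull
  $\pi_b(P)$, so it has positive length.  Each of its nondegenerate links
  has $\pi_b(P)$ weakly to its left.  If $\pi_b(P)$ is two-dimensional,
  the image therefore runs counterclockwise around the whole boundary.
  Every side then contains a nondegenerate link, and the corresponding
  inequalities give $a\in\pi_b(P)$.  If $\pi_b(P)$ is a segment, there
  are nondegenerate links in both directions.  So $a$ lies on the line
  through this segment and, being in the bounding box, on the segment
  itself.  \hfill $\Box$
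\end{proof}

\begin{observation}
  \label{obs:split}
  (a) If a triangle $\Delta$ is the union of finitely many triangles
  $\Delta'$, then $F(R,\Delta)=\bigcup_{\Delta'}F(R,\Delta')$.
  (b) If $U$ is the set of constraints of $R$ undecided on $\Delta$, then
  $F(R,\Delta)$ is the intersection of $F(U,\Delta)$ with the halfspaces
  of the constraints of $R$ active on $\Delta$.
\end{observation}

Indeed, the cells in $\Delta'$ are the two-dimensional sets
$C\cap\Delta'$, and they have the same active constraints as $C$.  For
fixed $C$ their union is closed and dense in $C$, so it equals $C$.  This
gives~(a).  Part~(b) holds because $R$ and $U$ define the same cells in
$\Delta$.

\section{Maximum total size of the polytopes}
\label{sec:size}

A set of $N$ constraints defines $O(N^2)$ polytopes, and any one of them
may have $\Theta(N^2)$ vertices.  Together, however, they have only
near-cubic size.  This is a version of Agarwal's bound~\cite{Ag}.  Since
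we need it for arbitrary, possibly degenerate, sets of constraints, we
include a proof.  It uses the induction familiar from zone
theorems~\cite{APS,ESS}.

\begin{lemma}
  \label{lem:size}
  Let $R$ be a set of at most $N$ constraints, where $N\ge2$, let
  $\Delta$ be a triangle, and let $\sigma$ be a simplex.  Each polytope
  $\sigma\cap\Pi_C$ is a union of simplices spanned by its vertices, with
  $O(N^3\log N)$ simplices in total over all cells $C$.  Moreover, the
  intersection of $\sigma$ with $N$ halfspaces is a union of $O(N^2)$
  simplices spanned by its vertices.
\end{lemma}

\begin{proof}
  We first relax the inequalities of $\sigma$ and the halfspaces
  $h_\gamma$ by adding small generic positive constants.  The cells are
  left unchanged.  At any point of a relaxed polytope $\sigma\cap\Pi_C$,
  the tight inequalities are linearly independent, so the polytope is
  simple and five-dimensional if it is nonempty.  In the same way, over a
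  crossing point of two switch lines, $\sigma$ and any subset of the
  halfspaces define a simple three-dimensional polytope or the empty set.

  It is enough to triangulate the relaxed polytopes, using only their
  vertices, within the stated bound.  For then we let the constants tend
  to zero along a sequence on which the triangulations are
  combinatorially the same.  Each vertex solves five fixed independent
  equations and tends to a vertex of the original polytope.  The limit
  simplices lie in the original polytope and cover it.

  By the Dehn--Sommerville equations~\cite{Zi}, a simple $5$-polytope
  with $f$ facets and $g$ ridges has $2g-6f+12\le2g$ vertices.  Its
  bottom-vertex triangulation has at most one simplex per maximal chain
  of faces, and hence at most $5!$ simplices per vertex.  So it suffices
  to count ridges.  A ridge is determined by two inequalities, which
  already proves the last sentence of the lemma.

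  A cell has $O(N)$ sides, and all cells together have $O(N^2)$ sides.
  Hence $O(N^3)$ ridges involve a side of a cell or an inequality of
  $\sigma$.  It remains to count the ridges formed by two constraints.

  Let $R'\subset R$.  Let $A$ be either $\Delta$, or a chord of $\Delta$
  on a switch line of $R$, or a crossing point of two switch lines of
  $R$.  Assume that no switch line of $R'$ contains $A$.  The switch
  lines of $R'$ cut $A$ into closed cells $C$ of the same dimension as
  $A$, and we define $\Pi_C$ from $R'$ as before.  A \emph{contact} of
  $(R',A)$ consists of a cell $C$ and two constraints of $R'$ active on
  $C$ whose bounding hyperplanes have a common point in
  $\sigma\cap\Pi_C$.  Such a point is a \emph{witness} of the contact.
  Let $G_j(m)$ be the largest number of contacts when $\dim A=j$ and
  $|R'|=m$.

  For $j=0$, the contacts correspond to distinct edges of a $3$-polytope
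  with at most $m+O(1)$ facets, so $G_0(m)=O(m)$.

  For $j\in\{1,2\}$, fix $\gamma\in R'$ and put
  $R'':=R'\setminus\{\gamma\}$.  A contact of $(R',A)$ that does not
  involve $\gamma$ gives a contact of $(R'',A)$, whose cell $C$ contains
  the original cell.  Each contact of $(R'',A)$ arises at most four
  times.  Suppose that it arises at least twice.  Then a switch line
  $\ell$ of $\gamma$ crosses the relative interior of $C$, and there are
  witnesses over both closed sides of $\ell$.  The witnesses form a
  convex set, so one of them lies over $\ell$.  We thus obtain a contact
  of $(R'',A\cap\ell)$ with cell $C\cap\ell$.  Note that no switch line
  of $R''$ contains $A\cap\ell$, as this set meets the relative interior
  of $C$.  For fixed $\ell$, different contacts of $(R'',A)$ give
  different contacts of $(R'',A\cap\ell)$.

  There are at most two choices of $\ell$, so at most
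  $G_j(m-1)+6G_{j-1}(m-1)$ contacts of $(R',A)$ avoid $\gamma$.  Summing
  over $\gamma$ counts every contact $m-2$ times.  Therefore, for
  $m\ge3$,
  \[
    \frac{G_j(m)}{m(m-1)}\le
    \frac{G_j(m-1)}{(m-1)(m-2)}+\frac{6\,G_{j-1}(m-1)}{(m-1)(m-2)} .
  \]
  As $G_j(2)=O(1)$, we get first $G_1(m)=O(m^2\log m)$ and then
  $G_2(m)=O(m^3\log m)$.  Every ridge formed by two constraints is a
  contact of $(R,\Delta)$, and the lemma follows.  \hfill $\Box$
\end{proof}

We will also have to cut the cells into triangles without cutting any
simplex too often.  The hierarchy of Dobkin and Kirkpatrick~\cite{DK}
does this.

\begin{lemma}
  \label{lem:ears}
  A convex $e$-gon $C$ has a triangulation into $e-2$ triangles such
  that, for every simplex $\sigma$ with $b(\sigma)\subset C$, only
  $O(\log e)$ of the closed triangles meet $b(\sigma)$.
\end{lemma}

\begin{proof}
  Cut off every other vertex of $C$, and repeat until nothing
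  two-dimensional is left.  There are $O(\log e)$ rounds.  A line that
  meets a triangle removed in some round meets one of the sides which
  this triangle shares with the current polygon.  Since a line meets at
  most four sides of a convex polygon, it meets $O(\log e)$ triangles in
  all.  No triangle lies in the interior of $b(\sigma)$, because its
  vertices are vertices of $C$.  So a triangle that meets $b(\sigma)$
  meets its boundary, which is covered by six lines.  \hfill $\Box$
\end{proof}

\section{Computing a partial decomposition}
\label{sec:decomposition}

We cannot afford to decompose $F(S,\Delta_0)$ completely.  The next lemma
shows that leaving $M$ constraints undecided in each triangle saves a
factor of $M$.  The proof is a sampling recursion in the style of
Clarkson~\cite{Cl}.  The point to watch is that the triangles are refined
independently of the simplices, so that their number grows only
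quadratically.

\begin{lemma}
  \label{lem:decomposition}
  Let $R$ be a set of at most $N$ constraints, let $\Delta^*$ be a
  triangle, and let $1/2\le M\le N$.  In time $O(N^{3+\eps}/M)$ one can
  divide $\Delta^*$ into $O((N/M)^{2+\eps})$ triangles, and compute for
  each triangle $\Delta$ the set $U_\Delta$ of constraints of $R$
  undecided on $\Delta$ and a set $\Sigma_\Delta$ of simplices, such that
  $|U_\Delta|\le M$,
  \[
    \sum_\Delta|\Sigma_\Delta|=O(N^{3+\eps}/M),
    \quad\text{and}\quad
    F(R,\Delta)=F(U_\Delta,\Delta)\cap\bigcup_{\sigma\in\Sigma_\Delta}\sigma .
  \]
\end{lemma}

\begin{proof}
  Let $r$ be a large constant.  By a \emph{net} of a finite set, for a
  given family of ranges, we mean a subset that meets every range
  containing more than a $1/(2r)$ fraction of the set.  When the ranges
  are defined by a fixed semialgebraic predicate, a net of size at most
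  $\rho=O(r\log r)$ exists~\cite{HW} and can be computed in linear
  time~\cite{Ma}.

  We maintain a bound $m$ and a subdivision of $\Delta^*$ into triangles.
  Each triangle $\Delta$ stores $U_\Delta$ and a collection of
  \emph{pieces}.  A piece is a pair $(\sigma,H)$, where $\sigma$ is a
  simplex and $H$ is a set of halfspaces.  Its \emph{body} is
  $\sigma\cap\bigcap H$.  The invariants are as follows.
  \begin{enumerate} \itemsep 0pt
  \item All sets $U_\Delta$ and $H$ have size at most $m$.
  \item The body of each piece of $\Delta$ lies in $h_\gamma$, for every
    $\gamma\in R$ active on $\Delta$.
  \item The bodies of the pieces of $\Delta$ cover $F(R,\Delta)$.
  \end{enumerate}
  Initially $m=N$, and $\Delta^*$ has one piece, made of $\sigma_0$ and
  the halfspaces of the constraints active on $\Delta^*$.  Each step
  below divides $m$ by $r$.

  \emph{First phase: while $m>M$.}
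  For each triangle $\Delta$, compute a subset $U'\subset U_\Delta$ that
  is a net both for the ranges
  \[
    \{\gamma : \gamma \text{ is undecided on } \Delta'\}
    \quad\text{and}\quad
    \{\gamma : \beta\in W_\gamma,\ \sigma'\not\subset h_\gamma\},
  \]
  where $\Delta'$ is any triangle, $\beta$ is any point of the plane, and
  $\sigma'$ is any simplex.  Triangulate the cells of $U'$ in $\Delta$ by
  Lemma~\ref{lem:ears}.  This gives $O(\rho^2)$ new triangles $\Delta'$.
  No member of $U'$ is undecided on $\Delta'$, so
  $|U_{\Delta'}|\le m/(2r)$.

  For each piece $(\sigma,H)$ of $\Delta$, compute a net $H'\subset H$
  for the ranges $\{h : \sigma'\not\subset h\}$.  Regard the members of
  $H'$ as constraints with $W=\R^2$ and no switch lines, and apply
  Lemma~\ref{lem:size} to $U'\cup H'$, $\Delta$, and $\sigma$.  The cells
  are just those of $U'$.  This instance has constant size, so the
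  simplices can be found by exhaustive search.  For each simplex
  $\sigma'$ obtained for a cell $C$, and each new triangle
  $\Delta'\subset C$ that meets $b(\sigma')$, give $\Delta'$ the piece
  $(\sigma',H'')$.  Here $H''$ consists of those members of
  \[
    H\cup\{h_\gamma : \gamma\in U_\Delta \text{ is active on } \Delta'\}
  \]
  that do not contain $\sigma'$.

  We verify the invariants.  Every member of $H'$ contains $\sigma'$, so
  $H$ contributes at most $m/(2r)$ halfspaces to $H''$.  Let $\beta$ be
  an interior point of $\Delta'$.  Every $\gamma\in U'$ with
  $\beta\in W_\gamma$ is active on $C$, and then
  $\sigma'\subset h_\gamma$.  So $U_\Delta$ also contributes at most
  $m/(2r)$ halfspaces, and invariant~1 holds for $m/r$.  The new body
  lies in the old body and in all the newly active halfspaces, which
  gives invariant~2.  Finally, let $X\in F(R,\Delta')$.  By
  Observation~\ref{obs:split}(a), $X$ lies in the body of an old piece
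  $(\sigma,H)$.  It satisfies all constraints active on $\Delta'$, so it
  lies in the polytope $\sigma\cap\Pi_C$ of the cell $C\supset\Delta'$,
  and hence in one of its simplices $\sigma'$.  Since
  $b(X)\in b(\sigma')\cap\Delta'$, the piece $(\sigma',H'')$ was given to
  $\Delta'$, and its body contains $X$.  This is invariant~3.

  By Lemmas \ref{lem:size} and~\ref{lem:ears}, a step multiplies the
  number of pieces by $O(\rho^3\log^2\rho)$ and the number of triangles
  by $O(\rho^2)$.  For large $r$ these factors are at most $r^{3+\eps}$
  and $r^{2+\eps}$.  The phase therefore ends with $O((N/M)^{3+\eps})$
  pieces and $O((N/M)^{2+\eps})$ triangles.

  \emph{Second phase: while $m\ge1$.}
  The triangles and the sets $U_\Delta$ are now frozen, and invariant~1
  is kept only for the sets $H$.  For each piece $(\sigma,H)$, compute a
  net $H'$ as above.  By the last sentence of Lemma~\ref{lem:size},
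  $\sigma\cap\bigcap H'$ is a union of $O(\rho^2)\le r^{2+\eps}$
  simplices $\sigma'$.  Replace the piece by the pieces
  $(\sigma',\{h\in H : \sigma'\not\subset h\})$.  Their lists have size
  at most $m/r$, and the union of the bodies does not change.

  At the end all lists $H$ are empty, and the number of pieces is
  $O((N/M)^{3+\eps}M^{2+\eps})=O(N^{3+\eps}/M)$.  Let $\Sigma_\Delta$
  consist of the simplices of the pieces of $\Delta$.  Invariants 2 and~3
  and Observation~\ref{obs:split}(b) give the claimed identity.

  A step takes $O(m)$ time for each piece or triangle that it refines.
  The resulting bounds grow geometrically from step to step, so the total
  time is $O(N^{3+\eps}/M)$.  \hfill $\Box$
\end{proof}

For $M=1/2$ every $U_\Delta$ is empty, and
$F(\emptyset,\Delta)=\{X\in\sigma_0 : b(X)\in\Delta\}$.  This gives the
complete decomposition, which we will use only for small sets of
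constraints.

\begin{corollary}
  \label{cor:complete}
  For a set $R$ of at most $N$ constraints and a triangle $\Delta$, one
  can express $F(R,\Delta)$ as a union of $O(N^{3+\eps})$ compact
  polytopes of constant complexity, in time $O(N^{3+\eps})$.
\end{corollary}

\section{A subcubic algorithm}
\label{sec:algorithm}

What remains is to test each simplex of $\Sigma_\Delta$ against
$F(U_\Delta,\Delta)\cap Z$ without constructing their intersection.  In
Section~\ref{sec:queries} we prove the following.

\begin{lemma}
  \label{lem:query}
  Let $\T$ be a family of at most $K$ compact semialgebraic sets of
  constant complexity in $\R^5$, where $K\ge2$, and let
  $\lambda\in\R\cup\{\infty\}$.  In expected time $O(K^{11+\eps})$ one can
  build a data structure that decides, for a query simplex $\sigma$ and
  in time $\log^{O(1)}K$, whether $\sigma\cap\bigcup\T$ contains a point
  $X$ with $\varphi(X)<\lambda$.
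\end{lemma}

Together with the partial decomposition, it yields our main result.

\begin{theorem}
  \label{thm:main}
  Let $\PP$ be a family of convex polyhedra in $\R^3$ of total size $n$,
  and let $\varphi$ be a continuous semialgebraic cost of constant
  complexity.  One can find a line transversal of $\PP$ of minimum cost,
  or determine that $\PP$ has no line transversal, in expected time
  $O(n^{3-1/32+\eps})$, for any $\eps>0$.  The answer is always correct.
\end{theorem}

\begin{proof}
  Construct $S$ by Lemma~\ref{lem:reduction}, and apply
  Lemma~\ref{lem:decomposition} to $S$ and $\Delta_0$ with
  $M:=n^{1/32}$.  Consider one of the resulting triangles $\Delta$.
  Apply Corollary~\ref{cor:complete} to $U_\Delta$ and $\Delta$, and
  intersect each polytope with $Z$.  We get a family $\T_\Delta$ of at
  most $K=O(M^{3+\eps})$ compact sets of constant complexity, with
  \[
    F(S,\Delta)\cap Z=
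    \bigcup_{\sigma\in\Sigma_\Delta}\Bigl(\sigma\cap\bigcup\T_\Delta\Bigr).
  \]
  Let $\mu(\sigma)$ be the minimum of $\varphi$ on
  $\sigma\cap\bigcup\T_\Delta$, or $\infty$ if this set is empty.

  Set $\lambda:=\infty$, build the structure of Lemma~\ref{lem:query} for
  $\T_\Delta$, and query it with the simplices of $\Sigma_\Delta$ in
  random order.  Whenever it reports that $\mu(\sigma)<\lambda$, compute
  $\mu(\sigma)$ and a point attaining it by inspecting all of
  $\T_\Delta$.  Then set $\lambda:=\mu(\sigma)$ and rebuild the
  structure.  The $i$th simplex is strictly better than all earlier ones
  with probability at most $1/i$, so the expected number of rebuildings
  is $O(\log n)$.

  We return the best point found over all triangles.  By
  Lemma~\ref{lem:reduction} and Observation~\ref{obs:split}(a), it
  represents a cheapest transversal with $b\in\Delta_0$.  If no point is
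  found, there is no such transversal.

  After rescaling $\eps$, the decomposition and the queries take time
  $O(n^{3+\eps}/M)$.  Building the structures takes expected time
  $O(n^\eps(n/M)^2M^{33})=O(n^{2+\eps}M^{31})$.  For $M=n^{1/32}$, both
  bounds are $O(n^{3-1/32+\eps})$.  \hfill $\Box$
\end{proof}

\subsection{Intersection queries with a simplex}
\label{sec:queries}

A simplex in $\R^5$ has thirty degrees of freedom.  To reach the exponent
$11$, we break the query into conditions that each involve only one flat
and one halfspace within that flat.  We use quantifier elimination and
cylindrical algebraic decomposition freely; see~\cite{BPR}.

The conditions are combined by a multi-level structure of the kind
developed in \cite{AAEZ,AAEKS}.  For completeness, we derive the version
we need from the following theorem of Guth~\cite{Gu}, made algorithmic by
Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ}.  Given $K$ semialgebraic
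sets of constant complexity and dimension less than $d$ in $\R^d$, and a
constant $D$, one can compute in expected time $O_D(K)$ a nonzero
polynomial $f$ of degree at most $D$, such that each of the $O(D^d)$
connected components of $\{f\ne0\}$ meets $O(K/D)$ of the sets.  The
constants in the last two bounds do not depend on $D$.

\begin{lemma}
  \label{lem:multilevel}
  Let $s$ and $d\ge1$ be constants, and let $d_1,\dots,d_s\le d$.
  Suppose we are given $K$ tuples $(Y_1,\dots,Y_s)$ of semialgebraic sets
  $Y_j\subset\R^{d_j}$ of constant complexity.  After $O(K^{d+\eps})$
  expected preprocessing time, one can decide in time $\log^{O(1)}K$, for
  any query $(y_1,\dots,y_s)$, whether some tuple has $y_j\in Y_j$ for
  all $j$.
\end{lemma}

\begin{proof}
  We use induction on $s+\sum_jd_j$, for all complexity bounds at once.
  The case $s=0$ is trivial.  If $d_1=0$, discard the tuples with
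  $Y_1=\emptyset$ and drop the first entry.

  Otherwise, apply the partitioning theorem to the boundaries of the sets
  $Y_1$.  For each component $\omega$ of $\{f\ne0\}$, recurse on the
  $O(K/D)$ tuples for which the boundary of $Y_1$ meets $\omega$,
  stopping when $K$ is constant.  For every other tuple, $Y_1$ contains
  $\omega$ or is disjoint from it.  Store the tuples of the former kind,
  without their first entries, in a structure given by the induction
  hypothesis.

  Next divide $\{f=0\}$ into $O_D(1)$ cylindrical cells.  Each cell
  projects injectively to a coordinate subspace of dimension less than
  $d_1$.  For each cell, replace every $Y_1$ by the projection of its
  intersection with the cell, and again use the induction hypothesis.

  The expected preprocessing time satisfies
  \[
    T(K)\le c\,D^{d}\,T(cK/D)+O_D(K^{d+\eps}),
  \]
  with $c$ independent of $D$.  For large $D$ this gives
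  $T(K)=O(K^{d+\eps})$.  A query follows $y_1$ through $O(\log K)$ nodes
  and consults one inductive structure at each of them, so it takes
  polylogarithmic time.  \hfill $\Box$
\end{proof}

\begin{proof}[of Lemma~\ref{lem:query}]
  Order the points $X\in\R^5$ lexicographically by
  $(\varphi(X),X_1,\dots,X_5)$.  A \emph{local minimum} of a set $Y$ is a
  point of $Y$ that is the least point of $Y$ in some neighborhood.  If
  $Y$ is semialgebraic of constant complexity, then so is its set of
  local minima.  That set is finite.  Otherwise it would contain an arc
  on which each of the six functions is constant or strictly monotone.
  The order would be strictly monotone along this arc, and an interior
  point of the arc would not be a local minimum.

  Consequently, for every flat $A$ and every $\tau\in\T$, the set
  $A\cap\tau$ has at most $t_0=O(1)$ local minima.  Let $X_t(A,\tau)$
  denote the $t$th smallest of them, if it exists.

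  Write the query simplex as $\sigma=\{g_1\ge0,\dots,g_s\ge0\}$, with
  nonconstant affine functions $g_j$ and a fixed constant $s$.  A
  \emph{flat of $\sigma$} is a nonempty intersection of some of the
  hyperplanes $g_j=0$, with $\R^5$ itself included.  We claim that
  $\sigma\cap\tau$ contains a point of cost less than $\lambda$ if and
  only if there are a flat $A$ of $\sigma$ and an index $t\le t_0$ such
  that, for every $j$,
  \begin{equation}
    \label{eq:test}
    X:=X_t(A,\tau)\text{ exists},\qquad
    \varphi(X)<\lambda,\qquad g_j(X)\ge0 .
  \end{equation}
  Sufficiency is clear.  For necessity, let $X$ be the least point of the
  compact set $\sigma\cap\tau$, and let $A$ be the intersection of the
  hyperplanes $g_j=0$ that pass through $X$.  A neighborhood of $X$ in
  $A$ lies in $\sigma$.  So $X$ is a local minimum of $A\cap\tau$, which
  proves the claim.

  For fixed $\tau$ and $t$, condition~\eqref{eq:test} depends only on $A$
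  and on the restriction of $g_j$ to $A$, up to a positive factor.  Let
  $A$ have codimension $i$.  It is the graph of an affine map over some
  $5-i$ of the coordinates, and so is specified by $i(6-i)$ numbers.  In
  these coordinates the restriction of $g_j$ has $6-i$ coefficients.  If
  they all vanish, replace the restriction by the constant $1$.  Then
  scale one nonzero coefficient to $\pm1$, leaving $5-i$ numbers.  Apart
  from $O(1)$ discrete choices, \eqref{eq:test} thus asks whether a point
  computed from $A$ and $g_j$ lies in a set determined by $\tau$.  By
  quantifier elimination, this set is semialgebraic of constant
  complexity.  It lies in a space of dimension $i(6-i)+5-i$, which for
  $i=0,\dots,5$ equals
  \[
    5,\ 9,\ 11,\ 11,\ 9,\ 5 .
  \]

  Build the structure of Lemma~\ref{lem:multilevel}, with $d=11$ and one
  tuple for each $\tau\in\T$, for each of the $O(1)$ combinations of $i$,
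  $t$, and the discrete choices for $A,g_1,\dots,g_s$.  A simplex has
  $O(1)$ flats, so it is handled by $O(1)$ queries to these structures.
  \hfill $\Box$
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A conditional lower bound}
\label{sec:lower}

For a constant $\kappa\ge4$, the $\kappa$-AP Hypothesis of Dudek et
al.~\cite{DFG} states that no algorithm decides in time
$O(N^{2-\delta})$, for any $\delta>0$, whether a set
$E\subset\{1,\dots,N\}$ contains a nontrivial $\kappa$-term arithmetic
progression.  Fischer~\cite{Fi} observed that it implies quadratic lower
bounds for planar problems such as covering a box by strips.  His
observation carries over to our problem, since a single parallelogram can
forbid a strip of directions.

\begin{proposition}
  Unless the $\kappa$-AP Hypothesis fails for every $\kappa\ge4$, the
  existence of a line transversal cannot be decided in time
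  $O(n^{2-\delta})$, for any $\delta>0$.
\end{proposition}

\begin{proof}
  Assume $N\ge\kappa$.  Put into $\PP$ the origin and the triangle
  \[
    \{(x,y,1) : x\ge1,\ y\ge1,\ x+(\kappa-1)y\le N\}.
  \]
  Any transversal is then spanned by a vector $v=(x,y,1)$ in this
  triangle.  For each $0\le i<\kappa$ and each two consecutive elements
  $\alpha<\alpha'$ of $E\cup\{0,N+1\}$, consider the linear forms
  $L:=x+iy-\alpha z$ and $L':=x+iy-\alpha'z$ on $\R^3$.  Add to $\PP$ the
  parallelogram
  \[
    \{L\ge0,\ L'\ge0,\ L+L'=1,\ |y|\le N\}.
  \]
  If the line spanned by $v$ meets it, then $L(v)L'(v)\ge0$.  Conversely,
  if $L(v)L'(v)\ge0$, then $|L(v)+L'(v)|\ge\alpha'-\alpha\ge1$, and the
  point $v/(L(v)+L'(v))$ lies in the parallelogram.  So the parallelogram
  is stabbed exactly when $x+iy\notin(\alpha,\alpha')$.

  Hence the line is a transversal if and only if
  $x,x+y,\dots,x+(\kappa-1)y$ all belong to $E$.  The family $\PP$ has
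  size $O(\kappa N)$.  \hfill $\Box$
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Finding one transversal, even an optimal one, is polynomially easier than
describing them all.  We have not determined its true complexity: a wide
gap remains between the exponents $2$ and $3-1/32$.  Our saving is
limited by the preprocessing time of about $M^{33}$ for $M$ undecided
constraints.  Replacing $33$ by a smaller number $t\ge3$ would give the
exponent $3-1/(t-1)$.  How small can $t$ be made?  Is there a
near-quadratic algorithm?

For $k$ polyhedra of total size $n$, can our method be combined with that
of~\cite{KRS} to give time $O(n^{2+\eps}k^{1-c})$, for some $c>0$?

Finally, the second phase of Lemma~\ref{lem:decomposition} relies on the
constraints being linear in Pl\"ucker coordinates, which fails for curved
bodies.  Can a line transversal of $n$ balls be found in truly subcubic
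time?  For congruent balls this is the decision version of computing a
smallest enclosing cylinder.

\end{document}
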